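# Soliton Resolution and Anomalous Decay for the Fractional Integrable Discrete Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fractional integrable discrete nonlinear Schrödinger equation has so far been studied through a formal linearization and explicit solitons. Here its Cauchy problem is solved for every order $\alpha>0$, both signs of the nonlinearity, and generic localized data of arbitrary size. The solution is proved to separate into a multisoliton and radiation, uniformly over the whole lattice. The maximum of the radiation is generically of exact order $t^{-1/2}$ for $\alpha<1$, $t^{-1/3}$ for $1\le\alpha\le3$, and $t^{-1/\alpha}$ for $\alpha>3$. In the last case the radiation converges, after rescaling, to a nonlinear self-similar profile.

## I. Introduction

Solitons matter in nonlinear dynamics because general initial states produce them. For an equation solvable by the inverse scattering transform (IST), one expects a localized disturbance to split into solitons and decaying radiation. Fractional dispersion changes the way waves spread, so it is natural to ask what becomes of this picture in a fractional medium.

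Ablowitz, Been and Carr introduced integrable fractional soliton equations [1], and then the fractional integrable discrete nonlinear Schrödinger (fIDNLS) equation [2]. They linearized the latter formally, found its one-soliton solution, and stated that only the discrete spectrum survives at long times. Later work has supplied further equations and explicit multisolitons [3,4]. To our knowledge, the behavior of general solutions has not been determined. The Cauchy problem itself needs attention, since the contours that define the equation in [2] cross the branch cut of the dispersion relation.

In this article we prove three results. Theorem 1 makes the fIDNLS equation a globally solvable differential equation on an open dense set of summable data, and shows that IST linearizes it. Theorem 2, the main result, gives soliton resolution with matching upper and lower bounds on the radiation. Eigenvalues may be multiple, solitons may share a velocity, and no part of the lattice is excluded. Theorem 3 identifies the self-similar radiation generated by the branch point.

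For the ordinary Ablowitz–Ladik (AL) lattice [5], asymptotics were obtained region by region, using the Deift–Zhou method [7], by Yamane [8] and by Chen, He and Fan [9]. Nonanalytic phases were treated by Varzugin [10], Do [11], and Wang and Ma [13]. Do's theorem, the closest of these, concerns fixed stationary points of integer order and no solitons. In our problem the stationary points move, merge, and run into a singularity of fractional order. Nonpolynomial flows of self-adjoint or unitary lattice operators appear in [17,18].

The proof has three ingredients: a bound on the phase, an energy inequality, and a nonanalytic factorization of the jump matrix. The energy inequality is a quantitative form of Zhou's vanishing lemma [15], in the spirit of [16]. The factorization combines the scalar conjugation of [7] with the $\bar\partial$ method of McLaughlin and Miller [12], which was applied to solitons in [14]. We combine them so that no local model problem is needed for Theorem 2, and this makes the estimate uniform.

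## II. Dispersion in the linear fractional lattice

Write $\alpha=2+2\epsilon$, where $\epsilon$ is the fractional parameter of [2]. Allowing all $\alpha>0$ includes the hierarchy defined there. The linear equation $i\dot q_n=(-\Delta)^{\alpha/2}q_n$ has the solution
$$q_n(t)=\frac1{2\pi}\int_{-\pi}^{\pi}\hat q(\theta)e^{-i\Phi(\theta)}d\theta,\qquad \Phi=n\theta+t\omega,\qquad \omega=|2\sin(\theta/2)|^\alpha .$$
With primes denoting $\theta$-derivatives,
$$\omega''=\alpha|2\sin(\theta/2)|^{\alpha-2}\big(\alpha\cos^2(\theta/2)-1\big).\tag{1}$$
For $\alpha>1$ this has two simple zeros $\pm\theta_*\ne0$. Put
$$p=2\quad(\alpha<1),\qquad p=\max(3,\alpha)\quad(\alpha\ge1).$$
Van der Corput's lemma gives the linear decay rate $t^{-1/p}$; cf. [19,20].

Call $\theta_c$ a *dominant wavenumber* if $\omega'(\theta)-\omega'(\theta_c+)$ is asymptotic to a nonzero multiple of $(\theta-\theta_c)^{p-1}$ as $\theta\downarrow\theta_c$. By (1), the dominant wavenumbers are:

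- every $\theta_c\neq0$ if $\alpha<1$;
- $\pm\theta_*$ if $1<\alpha\le3$;
- $0$ if $\alpha=1$ or $\alpha\ge3$.

Throughout, $C$ and $c$ in inequalities are positive constants independent of $n$ and $t$. The first ingredient is the following.

**Lemma 1.** *Let $Z$ consist of $0$ and the zeros of $\Phi'$ and $\Phi''$ on the circle, and let $d(\theta)$ be the distance to $Z$. Then $Z$ has at most six points, and off $Z$*
$$|\Phi'|\ge c\,t\,d\,|\omega''|,\qquad |\Phi'|\ge c\,t\,d^{\,p-1}.\tag{2}$$

*Proof.* The points $0,\pm\theta_*$ cut the circle into at most three arcs, on each of which $\Phi'$ is strictly monotone. This bounds the size of $Z$.

By (1), $|\omega''|$ is comparable to $|\theta|^{\alpha-2}$, to $|\theta|$, or to $|\theta|^{\alpha-2}|\theta^2-\theta_*^2|$, according as $\alpha<1$, $\alpha=1$, or $\alpha>1$. Hence $|\omega''|\ge cd^{p-2}$, and $|\omega''|$ varies by a bounded factor on $[\theta-d/2,\theta+d/2]$. On that interval $\Phi'$ and $\Phi''$ keep their signs. So $|\Phi'(\theta)|$ exceeds the integral of $|\Phi''|$ over one half of the interval. ∎

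## III. The fractional integrable lattice and its Cauchy problem

Let $\sigma=1$ in the focusing case and $\sigma=-1$ in the defocusing case. For $q\in\ell^1(\mathbb Z)$ put
$$r_n=-\sigma\bar q_n,\qquad h_n=1-q_nr_n,\qquad \nu_n=\prod_{k\ge n}h_k,$$
and assume that all $h_n>0$. We write $\mathbb T$ for the unit circle, $f^*(\lambda)=\overline{f(1/\bar\lambda)}$, and $\sigma_3=\mathrm{diag}(1,-1)$. In the variable $\lambda=z^{-2}$, the AL scattering problem of [2] is gauge equivalent to
$$v_{n+1}=E\,C_nv_n,\qquad E=\begin{pmatrix}1&0\\0&\lambda\end{pmatrix},\qquad C_n=\frac1{\sqrt{h_n}}\begin{pmatrix}1&q_n\\ r_n&1\end{pmatrix}.\tag{3}$$

The facts about (3) that follow are verified in the Appendix. There are solutions $\phi_n$ and $\lambda^n\psi_n$ with $\phi_n\to(1,0)^T$ as $n\to-\infty$ and $\psi_n\to(0,1)^T$ as $n\to+\infty$. Both $\phi_n$ and $\psi_n$ are analytic for $|\lambda|<1$. The zeros $\lambda_j$ of $a=\det(\phi_n,\psi_n)$ in the disc are the eigenvalues. Near each of them, $\phi_n-\mathsf c\lambda^n\psi_n$ is divisible by $a$ for some analytic nonvanishing function $\mathsf c$. At a simple zero, only the norming constant $\mathsf c(\lambda_j)$ matters.

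Define $M_n=(\phi_n/a,\psi_n)$ for $|\lambda|<1$, and extend it to $|\lambda|>1$ by
$$M=\begin{pmatrix}M_{22}^*&-\sigma M_{21}^*\\-\sigma M_{12}^*&M_{11}^*\end{pmatrix}.\tag{4}$$
Its inner and outer boundary values on $\mathbb T$ are denoted $M_+$ and $M_-$. The reflection coefficient $\rho$ is given by $(M_-^{-1}M_+)_{21}=\rho\lambda^n$.

Continue the dispersion relation as $\omega(\lambda)=(2-\lambda-\lambda^{-1})^{\alpha/2}$, with the principal branch. The cut is $[0,\infty)$. Let $\mathcal U$ be the set of $q$ for which $a$ has no zero on $\mathbb T\cup(0,1)$.

For $q\in\mathcal U$, remove from the Riemann sphere the circle $\mathbb T$ and small discs, avoiding the cut, around the points $\lambda_j$ and $1/\bar\lambda_j$. Let $\Gamma$ be the positively oriented boundary of what remains; it contains $\mathbb T$ twice. The fIDNLS equation is
$$i\dot q_n=-\oint_\Gamma\omega(\lambda)\,G_n(\lambda)\frac{d\lambda}{2\pi i\lambda},\qquad G_n=\sqrt{h_n}\,(M_n)_{12}(M_{n+1})_{11}.\tag{5}$$

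To compare this with [2], note that the jump of $G_n$ across $\mathbb T$ is
$$\sqrt{h_n}\Big(\rho\lambda^{n+1}\psi^{(1)}_n\psi^{(1)}_{n+1}+\sigma\bar\rho\lambda^{-n}\overline{\psi^{(2)}_n\psi^{(2)}_{n+1}}\Big),$$
and its residues are built from the same squared eigenfunctions. Also $G_n=-q_n-h_nq_{n+1}\lambda+\cdots$ at $0$, and $G_n=h_nq_{n-1}/\lambda+\cdots$ at $\infty$. With $\omega\equiv1$ the right side of (5) is therefore $q_n$, expanded in squared eigenfunctions as in [6]. Equation (5) multiplies each term of this expansion by $\omega$. This is the prescription of [2], with the contours collapsed onto the spectrum. We have reversed the sign of $t$, so that $\alpha=2$ gives
$$i\dot q_n+\Delta q_n+\sigma|q_n|^2(q_{n+1}+q_{n-1})=0.$$

**Theorem 1.** *The set $\mathcal U$ is open and dense in $\{q\in\ell^1:h_n>0\}$, and is the whole of that set when $\sigma=-1$. Every $q(0)\in\mathcal U$ gives a unique solution $q\in C^1(\mathbb R;\mathcal U)$ of (5). Along it, $a$ is constant and*
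$$\rho(t)=\rho(0)e^{i\omega t},\qquad \mathsf c(t)=\mathsf c(0)e^{i\omega t}.\tag{6}$$

The proof is in the Appendix. The soliton attached to $\lambda_j$ has velocity
$$v_j=\operatorname{Im}\omega(\lambda_j)/\log|\lambda_j| .$$
For noninteger $\epsilon$, this has opposite nonzero limits as $\lambda_j$ approaches $(0,1)$ from the two sides. The flow thus has no continuous extension across the cut, which is why the cut is excluded from $\mathcal U$.

## IV. Solitons and radiation of the fIDNLS equation

From now on $t\geq1$, $\rho$ and $\mathsf c$ denote initial values, and
$$q(0)\in\mathcal U,\qquad \sum_n(1+|n|)^{2s}|q_n(0)|^2<\infty\quad\text{for some }s>\tfrac12.\tag{7}$$
We may take $s<1$. Then $\rho\in H^s(\mathbb T)$, and $D=1+\sigma|\rho|^2$ is bounded above and below by positive constants.

Let $\Pi$ be the Blaschke product with the same zeros as $a$. By Theorem 1, the matrix $m=M_n(\infty)^{-1}M_n$ has $m(\infty)=I$ and
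$$m_+=m_-V,\qquad V=\begin{pmatrix}D&\sigma\bar\rho e^{-i\Phi}\\ \rho e^{i\Phi}&1\end{pmatrix},\qquad q_n=-m_{12}(0),\quad \nu_n=m_{11}(0).\tag{8}$$
With $\kappa=(\mathsf c\Pi/a)\lambda^ne^{i\omega t}$, each row $(f,g)$ of $m$ satisfies the *pole conditions*:
$$g,\ \ f-\kappa g/\Pi\ \text{ are analytic at }\lambda_j;\qquad f,\ \ g+\kappa^*f/\Pi^*\ \text{ are analytic at }1/\bar\lambda_j.\tag{9}$$

Let $m^0[\kappa]$ be the rational matrix that equals $I$ at $\infty$, satisfies (9), and has no other poles. For real $v$ define
$$\delta_v(\lambda)=\exp\Big(\frac1{4\pi}\int_{\{v+\omega'<0\}}\frac{e^{i\theta}+\lambda}{e^{i\theta}-\lambda}\log D\,d\theta\Big).$$
The asymptotic state is
$$q^+_n(t)=-m^0[\kappa^+]_{12}(0),\qquad \kappa^+=\kappa\,\delta_{v_j}^{-2}\ \text{ near }\lambda_j .$$
For simple eigenvalues this is the usual reflectionless formula [5] with the evolution (6). Thus $q^+$ is the multisoliton whose positions and phases are shifted by $\delta_{v_j}(\lambda_j)^{-2}$. If there are no eigenvalues, $q^+=0$.

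**Theorem 2.** *Let $\alpha>0$ and $\sigma=\pm1$, and assume (7). Then*
$$\sup_{n\in\mathbb Z}|q_n(t)-q_n^+(t)|\le Ct^{-1/p}\qquad(t\ge1).$$
*If $\rho\neq0$ at some dominant wavenumber, the left side is at least $ct^{-1/p}$ for all large $t$.*

### The energy inequality

**Lemma 2.** *Let $X$ satisfy (9) for some $\kappa$, with $X(\infty)=0$. Suppose that $\Pi X$ inside $\mathbb T$, and $X/\Pi$ outside $\mathbb T$, are in the Hardy class $H^2$. Then*
$$\|X_\pm\|_{L^2(\mathbb T)}\le C\|X_+-X_-V\|_{L^2(\mathbb T)},$$
*with $C$ independent of $\kappa$. The same holds with $V$ replaced by $I$.*

*Proof.* For a row $X=(f,g)$, the function
$$ff^*+gg^*=(f-\kappa g/\Pi)f^*+g\,(g^*+\kappa f^*/\Pi)$$
has no pole in the disc and vanishes at $0$. Hence $\int X_+X_-^\dagger d\theta=0$. Now $V+V^\dagger\ge cI$. Indeed, for $\sigma=1$ the matrix $V$ is Hermitian, positive and bounded, with determinant one; for $\sigma=-1$ the sum is $2\,\mathrm{diag}(D,1)$. Therefore $c\|X_-\|^2\le\|X_+-X_-V\|\,\|X_-\|$. The bound for $X_+$ follows. ∎

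Define the *size* of a function at $\lambda_j$ as the largest modulus of its Taylor coefficients of order less than the multiplicity of $\lambda_j$.

**Lemma 3.** *The matrix $m^0[\kappa]$ exists, is unique, and has determinant one. It is bounded at $0$ and near $\mathbb T$, uniformly in $\kappa$. At $0$ and near $\mathbb T$ the following also hold.*

*(a) If at each $\lambda_j$ one of $\kappa/\tilde\kappa-1$, $\kappa-\tilde\kappa$, $1/\kappa-1/\tilde\kappa$ has size at most $\eta$, then $m^0[\kappa]-m^0[\tilde\kappa]=O(\eta)$.*

*(b) If at each $\lambda_j$ either $\kappa$ or $1/\kappa$ has size at most $\eta$, then $m^0[\kappa]=(\Pi_1(\infty)/\Pi_1)^{\sigma_3}+O(\eta)$. Here $\Pi_1$ is the Blaschke product of the eigenvalues at which $1/\kappa$ is small.*

*Proof.* For each row, (9) is a system of $2\deg\Pi$ linear equations for as many coefficients of the principal parts. The homogeneous system has only the zero solution by Lemma 2. The determinant has no poles, so it equals one.

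The calculation in Lemma 2 shows that $m^0(\lambda)m^0(1/\bar\lambda)^\dagger$ has no poles, so it equals $m^0(0)$. In the operator norm, the maximum principle for $\Pi m^0$ then gives
$$\sup_{\mathbb T}\|m^0\|^2=\|m^0(0)\|\le|\Pi(0)|^{-1}\sup_{\mathbb T}\|m^0\|.$$
This bounds $\Pi m^0$ inside $\mathbb T$ and $m^0/\Pi$ outside.

For (a), a row $(f,g)$ of $m^0[\tilde\kappa]$ satisfies $\Pi f\equiv\tilde\kappa g$ modulo $\Pi$. By Hermite interpolation, choose polynomials $(p_1,p_2)=O(\eta)$ that vanish at $0$ and are congruent at $\lambda_j$, in the three respective cases, to
$$\big((\kappa/\tilde\kappa-1)\Pi f,\,0\big),\qquad\big((\kappa-\tilde\kappa)g,\,0\big),\qquad\big(0,\,(1/\kappa-1/\tilde\kappa)\Pi f\big).$$
Then $(f+p_1/\Pi,\ g+p_2)$ satisfies the inner conditions (9) for $\kappa$. Make the reflected correction outside $\mathbb T$. The corrected matrix has a jump of size $O(\eta)$, so by Lemma 2 it is within $O(\eta)$ of $m^0[\kappa]$ in $L^2(\mathbb T)$. All norms are equivalent on rational functions with a fixed denominator and bounded degree, which proves (a).

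Part (b) is the same argument, started from the stated diagonal matrix, which corresponds to $\tilde\kappa\in\{0,\infty\}$. ∎

### Nonanalytic factorization

Let $\Theta_\pm=\{\theta\notin Z:\pm\Phi'>0\}$ and $\delta=\delta_{n/t}$. The functions $\delta^{\pm1}$ are uniformly bounded, and $\delta\delta^*=1$. Moreover $\delta_+=\delta_-D$ on $\Theta_-$ and $\delta_+=\delta_-$ on $\Theta_+$.

Extend $\rho_+=\rho$ and $\rho_-=\sigma\bar\rho/D$ harmonically into the disc, and write $\lambda=e^{i\theta-y}$. Since both functions are in $H^s$, Parseval's identity gives
$$\|\nabla\rho_\pm(\cdot,y)\|_{L^2}\le Cy^{s-1}.\tag{10}$$
Fix $y_0\le1/2$ so small that the closed annulus $\mathcal R=\{|\log|\lambda||\le\pi y_0\}$ contains no eigenvalue. Set
$$u_\pm=\rho_\pm(\theta,y)\,e^{\pm i\Phi(\theta)-y|\Phi'(\theta)|}\max\Big(0,\,1-\frac{y}{y_0d(\theta)}\Big)\qquad(\theta\in\Theta_\pm),$$
and $u_\pm=0$ otherwise. Define
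$$T=\begin{pmatrix}1&u_-\\u_+&1\end{pmatrix}\ \ (|\lambda|<1),\qquad T=\begin{pmatrix}1&-\sigma u_+^*\\-\sigma u_-^*&1\end{pmatrix}\ \ (|\lambda|>1),$$
$$W=\delta(\infty)^{-\sigma_3}\,m^0[\kappa\delta^{-2}]\,\delta^{\sigma_3}\,T .$$

Since $u_+u_-=0$, we have $\det W=1$. Multiplication shows that $V=T_-^{-1}T_+$ on $\Theta_+$ and $V=T_-^{-1}D^{\sigma_3}T_+$ on $\Theta_-$. So $W$ has exactly the jump (8). It also satisfies (9), equals $I$ at $\infty$, and is uniformly bounded on $\mathcal R$. It fails to be analytic only through $T$.

On $\Theta_\pm$ we have $(\partial_\theta+i\partial_y)(\pm i\Phi-y|\Phi'|)=\mp y\Phi''$. The first bound in (2) gives $y|\Phi''|\le Cy|\Phi'|/d$. Hence, on both sides of $\mathbb T$, with $y=|\log|\lambda||$,
$$|\bar\partial W|\le CF,\qquad F=\big(d^{-1}+|\nabla\rho_+|+|\nabla\rho_-|\big)e^{-y|\Phi'|/2}\,\mathbf 1_{y\le d}.$$
For a set $S$ of angles, put
$$\|F\|_{1,S}=\int_0^\infty\!\!\int_SF\,d\theta\,dy,\qquad \|F\|_{2,S}=\int_0^\infty\Big(\int_SF^2d\theta\Big)^{1/2}dy .$$
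We omit $S$ when it is the whole circle.

**Lemma 4.** *Suppose that $|\Phi'|\ge c\,d^{k-1}/w^k$ on $S$, where $k\ge2$ is fixed and $0<w\le1$. Then $\|F\|_{1,S}\le Cw$ and $\|F\|_{2,S}\le Cw^{1/2}$.*

*Proof.* Since $Z$ has at most six points, integrals in $\theta$ are bounded by twelve times the corresponding integrals in $d$. The term $d^{-1}$ contributes to the two norms at most
$$C\int_0^\infty\min\big(1,(w/d)^k\big)\,\mathrm dd\le Cw,\qquad C\int_0^\infty y^{-1/2}e^{-c(y/w)^k}dy\le Cw^{1/2}.$$
By (10), the gradient terms contribute at most $C\int y^{s-1}e^{-c(y/w)^k}dy\le Cw^s$ to the second norm. By the Cauchy–Schwarz inequality they contribute to the first at most
$$C\int_0^\infty y^{s-1}\Big(\int_y^\infty e^{-cyx^{k-1}/w^k}dx\Big)^{1/2}dy\le Cw^{s+1/2}\int_0^\infty u^{s-1-\frac1{2k-2}}e^{-cu^k}du .$$
The last integral converges because $s>1/2\ge1/(2k-2)$. ∎

**Lemma 5.** *On every circle in $\mathcal R$ centered at $0$, including both sides of $\mathbb T$,*
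$$\|m-W\|_{L^2}\le C\|F\|_2.$$
*The matrix $N=mW^{-1}$ satisfies, for $\lambda$ off $\mathbb T$ and the support of $\bar\partial W$,*
$$N(\lambda)=I-\frac1\pi\iint\frac{\bar\partial N(\lambda')}{\lambda'-\lambda}\,dA(\lambda').\tag{11}$$
*For every set $S$ of angles,*
$$\iint_{\theta\in S}|\bar\partial N|\,dA\le C\big(\|F\|_{1,S}+\|F\|_2\,\|F\|_{2,S}\big).\tag{12}$$

*Proof.* In the disc let
$$H(\lambda)=-\frac{\Pi(\lambda)}\pi\iint_{|\lambda'|<1}\frac{\bar\partial W(\lambda')}{\Pi(\lambda')(\lambda'-\lambda)}\,dA(\lambda').$$
Outside the disc use the same formula, with $1/\Pi$ in place of $\Pi$ and the integral over $|\lambda'|>1$. Then $\bar\partial H=\bar\partial W$ and $H(\infty)=0$, and $H$ satisfies (9).

The Cauchy integral from one circle in $\mathcal R$ to another is a uniformly bounded Fourier multiplier. Minkowski's inequality therefore gives $\|H\|_{L^2}\le C\|F\|_2$ on each circle. Lemma 2 applies to $X=m-W+H$, whose jump error is $H_+-H_-V$. Since $H^2$ norms control interior circles, the first claim follows.

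The matrices $m$ and $W$ share their jump and pole conditions. So $N$ is bounded, has no jump and no poles, and equals $I$ at $\infty$. The Cauchy–Pompeiu formula on the two sides of $\mathbb T$ gives (11). Finally,
$$|\bar\partial N|=|N(\bar\partial W)W^{-1}|\le C(1+|m-W|)F,$$
and the Cauchy–Schwarz inequality in $\theta$ gives (12). ∎

### Proof of Theorem 2

Put $w=t^{-1/p}$. Lemmas 1, 4 and 5 give $N(0)=I+O(w)$, uniformly in $n$. Since $W(0)=\delta(0)^{\sigma_3}m^0(0)\delta(0)^{\sigma_3}$, we obtain
$$q_n=-m^0_{12}(0)+O(w),\qquad \nu_n=m^0_{11}(0)\exp\Big(\frac1{2\pi}\int_{\Theta_-}\log D\,d\theta\Big)+O(w),\tag{13}$$
where $m^0=m^0[\kappa\delta^{-2}]$.

*Upper bound.* We compare $\kappa\delta^{-2}$ with $\kappa^+$ at each $\lambda_j$.

If $|n-v_jt|\le1/w$, the sets of integration for $\delta$ and $\delta_{v_j}$ differ only where $|\Phi'|\le1/w$. By (2) this set has measure $O(w)$. So $\delta/\delta_{v_j}=1+O(w)$ in a neighborhood of $\lambda_j$.

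If $|n-v_jt|>1/w$, use $|\lambda_j^ne^{i\omega(\lambda_j)t}|=|\lambda_j|^{n-v_jt}$. Derivatives in $\lambda$ cost only powers of $|n|+t$. Thus $\kappa\delta^{-2}$ and $\kappa^+$ both have size $O(e^{-c|n-v_jt|})$ when $n>v_jt$. The same is true of their reciprocals when $n<v_jt$.

Lemma 3(a) and (13) now give $q_n-q_n^+=O(w)$.

*Lower bound.* Let $\theta_c$ be a dominant wavenumber at which $\rho\ne0$, and let $v=-\omega'(\theta_c+)$. Fix $R\ge2$. Consider the sites $n_1\le n\le n_2$ whose distance from $vt$ lies between $R/w$ and $2R/w$, on the side reached by $-t\omega'(\theta)$ for $\theta$ slightly above $\theta_c$.

For large $t$, these sites are farther than $1/w$ from every $v_jt$, and all lie on the same side of it. By Lemma 3(b), throughout this window $q_n^+=o(w)$, and $m^0_{11}(0)$ is a fixed positive constant up to $o(w)$.

The set $\{n_1<-t\omega'\le n_2\}$ contains an interval that shrinks to $\theta_c$ and has length at least $cR^{1/(p-1)}w$. Since $\log D$ has one sign, (13) gives
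$$\sum_{n_1\le n<n_2}|\log h_n|=\Big|\log\frac{\nu_{n_1}}{\nu_{n_2}}\Big|\ge\big(cR^{1/(p-1)}-C\big)w,$$
with $c$ and $C$ independent of $R$. Choose $R$ so that the right side is at least $w$. The left side is at most $CRw^{-1}\max|q_n|^2$. So $|q_n|\ge cw$ somewhere in the window. ∎

## V. Self-similar radiation from the branch point

Let $\rho_0=\rho(1)$, $D_0=1+\sigma|\rho_0|^2$ and $\mu=(\log D_0)/2\pi$. For real $x$, seek a matrix $Y(k)$ with $Y/(k\pm i)$ in $H^2$ of the upper and lower half-plane respectively, such that
$$Y_+=Y_-\begin{pmatrix}D_0&\sigma\bar\rho_0e^{-i(xk+|k|^\alpha)}\\ \rho_0e^{i(xk+|k|^\alpha)}&1\end{pmatrix}\ \text{ on }\mathbb R,\qquad \lim_{y\to+\infty}Y(iy)(iy)^{i\mu\sigma_3}=I.\tag{14}$$
Define
$$P(x)=-\lim_{y\to+\infty}y\,\big[Y(iy)(iy)^{i\mu\sigma_3}\big]_{12}.$$
This function plays the role that the Painlevé II transcendent plays for a cubic phase [7].

Let $\Pi_1$ be the Blaschke product of the eigenvalues with $v_j>0$, normalized by $\Pi_1(0)>0$. Put
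$$\Omega(t)=2\mu\log(2t^{1/\alpha})-\frac1{2\pi}\int_{-\pi}^0\cot\frac\theta2\,\log\frac D{D_0}\,d\theta-2\arg\Pi_1(1).$$

**Theorem 3.** *Let $\alpha>2$, assume (7), and suppose that no $v_j$ is zero. Then (14) has a unique solution for each $x$. The function $P$ exists, is continuous, tends to zero at infinity, and is not identically zero when $\rho_0\neq0$. As $t\to\infty$,*
$$q_n(t)=q^+_n(t)+t^{-1/\alpha}\Big(e^{i\Omega(t)}P(nt^{-1/\alpha})+o(1)\Big),\tag{15}$$
*uniformly for bounded $nt^{-1/\alpha}$. If $\alpha>3$, then (15) is uniform over all $n\in\mathbb Z$. In that case $t^{1/\alpha}\sup_n|q_n-q_n^+|\to\max|P|$.*

*Proof. Uniqueness.* Suppose that $g$ has no jump on $\mathbb R$ and that $g/(k\pm i)^2$ is in the Hardy class $H^1$ of the two half-planes. Then $g$ is entire, and the mean value property gives $|g|\le C(1+|k|)^2$. Integrability on $\mathbb R$ forces $g$ to be constant. Apply this first to $\det Y$, and then to $Y\tilde Y^{-1}$ for two solutions $Y$ and $\tilde Y$.

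*Concentration.* Now let $w=t^{-1/\alpha}$. Take $|n|\le c_0t$, where $c_0$ is small and $2c_0<\min|v_j|$. Then $|\Phi'|\ge ct$ near $\pm\theta_*$, so Lemma 1 improves to
$$|\Phi'|\ge c\,t\,d\,|\theta|^{\alpha-2}.\tag{16}$$
Apply Lemma 4 on the whole circle with $k=\alpha$. Apply it also on $\{|\theta|\ge Rw\}$ with $k=2$ and width $wR^{1-\alpha/2}$. For $1\le R\le1/w$, (12) gives
$$\|F\|_2\le Cw^{1/2},\qquad\iint|\bar\partial N|\le Cw,\qquad\iint_{|\theta|\ge Rw}|\bar\partial N|\le CwR^{1/2-\alpha/4}.\tag{17}$$

Put $\delta_1=\delta/\Pi_1$ and $U=(\delta_1(0)e^{i\Omega/2})^{\sigma_3}$, and let $\tilde N=U^{-1}NU$. By Lemma 3(b), up to errors $O(e^{-ct})$,
$$W=(\delta_1(0)\delta_1)^{\sigma_3}T,\qquad q_n^+=0,\qquad q_n=-e^{i\Omega}\tilde N_{12}(0).\tag{18}$$

*Passage to the limit.* Take a sequence with $t\to\infty$ and $nw\to x$, and set $Y_t(k)=U^{-1}m(e^{iwk})$. By Lemma 5 and (17), on each horizontal line in its domain $Y_t$ is the sum of a uniformly bounded function and a function uniformly bounded in $L^2$.

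A subsequence therefore converges locally uniformly off $\mathbb R$ to some $Y$ with $Y/(k\pm i)\in H^2$. Green's formula with a test function shows that the boundary values converge weakly in $L^2_{\rm loc}$ to those of $Y$. The matrices $V(e^{iwk})$ converge locally uniformly to the matrix in (14). So $Y$ has that jump. By (17) we may also assume that $w^{-1}(\tilde N(0)-I)$ converges to a matrix $\Lambda$.

It remains to find the normalization of $Y$. Here $\Theta_-$ is, up to finitely many points, an arc $(\theta_1,\theta_0)$. Its endpoints satisfy $\theta_1\to-\pi$ and $\theta_0/w\to k_0$, where $k_0$ is the stationary point of $xk+|k|^\alpha$. For fixed $y>0$,
$$\log\delta(e^{-wy})=\frac1{4\pi i}\int_{\theta_1}^{\theta_0}\cot\frac{\theta-iwy}2\,\log\frac D{D_0}\,d\theta-i\mu\log\frac{\sin\frac12(iwy-\theta_0)}{\sin\frac12(iwy-\theta_1)} .$$
Since $D$ is Hölder continuous, dominated convergence gives $e^{-i\Omega/2}\delta_1(e^{-wy})\to(iy-k_0)^{-i\mu}$. Also $T=I$ on the ray $\theta=0$. Hence
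$$\tilde N(e^{-wy})\to Y(iy)(iy-k_0)^{i\mu\sigma_3}.$$

The support of $\bar\partial N$ lies in the cone $|\log|\lambda'||\le|\arg\lambda'|/2$. On that cone, the function $wy\lambda'/(\lambda'-e^{-wy})$ is uniformly bounded. Where in addition $|\arg\lambda'|\le Rw$, it equals $1+O(R/y)+o(1)$. Comparing (11) at $e^{-wy}$ and at $0$, and using (17), we find
$$\Big|\,y\big(Y(iy)(iy-k_0)^{i\mu\sigma_3}-I\big)-\Lambda\Big|\le C\big(R/y+R^{1/2-\alpha/4}\big).$$
Let $y\to\infty$ and then $R\to\infty$. This shows that $Y$ solves (14) and that $\Lambda_{12}=-P(x)$.

By uniqueness, the limit does not depend on the subsequence. So (18) gives (15) along every sequence with $nw\to x$. This implies that $P$ is continuous and that the convergence is locally uniform in $x$. By (17), formula (13) holds with the present $w$ for $|n|\le c_0t$. The lower bound argument of Theorem 2, with $\theta_c=0$ and $p$ replaced by $\alpha$, then shows that $P\not\equiv0$ when $\rho_0\ne0$.

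*Large $x$.* Let $|n|\le c_0t$ and $|nw|\ge1$. Take $R=c|nw|^{1/(\alpha-1)}$ with $c$ small. For $|\theta|\le Rw$ we have $|\Phi'|\ge|n|/2$. Together with (16), this gives $|\Phi'|\ge ct(Rw)^{\alpha-2}d$ on the whole circle. Lemmas 4 and 5 yield
$$|q_n-q_n^+|\le Cw\,|nw|^{-(\alpha-2)/(2\alpha-2)}+O(e^{-ct}).$$
In particular $P$ tends to zero at infinity.

For $|n|\ge c_0t$ we have $|\Phi'|\ge ct$ near $\theta=0$, so $|\Phi'|\ge ctd^2$ everywhere. The proof of Theorem 2 then gives $q_n-q_n^+=O(t^{-1/3})$. This is $o(w)$ when $\alpha>3$, which proves the uniformity in $n$. ∎

## VI. Conclusion

We have shown that generic localized solutions of the fIDNLS equation resolve into solitons and radiation, and we have found the sharp uniform decay rate of the radiation at every fractional order. The exponent changes at $\epsilon=-1/2$, where the group velocity becomes bounded, and at $\epsilon=1/2$, where the branch point begins to dominate the inflection points. Beyond the second value the decay is anomalous, and its leading term is the profile $P$.

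We have not treated focusing data for which $a$ vanishes on the unit circle. For $\alpha\le3$ we have determined the size of the dominant radiation but not its shape. Whether the averaged equation of [2] has the same decay rates remains open.

## Appendix

### Direct scattering

We use the product form of the AL transform [21]. Let
$$L_n=\frac1{\sqrt{h_n}}\begin{pmatrix}1&q_n\lambda^n\\ r_n\lambda^{-n}&1\end{pmatrix}.$$
The products $\cdots L_{n+1}L_n$ and $L_{n-1}L_{n-2}\cdots$, and the product over all sites, converge in the Wiener algebra $\mathcal A$ of absolutely convergent Fourier series. Each has the form $\begin{pmatrix}A&B\\-\sigma B^*&A^*\end{pmatrix}$. Call their first rows $(A_n,B_n)$, $(\tilde A_n,\tilde B_n)$ and $(a,b)$ respectively.

Apart from the factors $h_k^{-1/2}$, these entries are sums of monomials $q_{j_1}r_{j_2}q_{j_3}\cdots\lambda^{j_1-j_2+j_3-\cdots}$ with $j_1>j_2>\cdots$. Hence $A_n$, $\tilde A_n$, $\lambda^{-n}B_n$ and $\lambda^{n-1}\tilde B_n^*$ contain only nonnegative powers of $\lambda$. At $\lambda=0$ we have $A_n=\nu_n^{-1/2}$ and $\lambda^{-n}B_n=q_n\nu_n^{-1/2}$.

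Replacing each monomial by its modulus gives a single sequence $\beta\in\ell^1$ that dominates the Fourier coefficients of $A_n,B_n,\tilde A_n,\tilde B_n$ for every $n$. Its norm is at most $Ce^{\|q\|_1}$. The derivatives of these functions in a direction $u\in\ell^1$ are dominated in the same way, by a sequence of norm $O(\|u\|_1)$.

The eigenfunctions are
$$\phi_n=\binom{\tilde A_n}{-\sigma\lambda^n\tilde B_n^*},\quad\psi_n=\binom{-\lambda^{-n}B_n}{A_n},\quad\phi_n^\sharp=\binom{\lambda^{-n}\tilde B_n}{\tilde A_n^*},\quad\psi^\sharp_n=\binom{A_n^*}{\sigma\lambda^nB_n^*}.$$
Outside the disc, $M_n=(\psi^\sharp_n,\phi_n^\sharp/a^*)$. On both sides, $\det M_n=1$ and $M_{n+1}=EC_nM_nE^{-1}$. Splitting the full product at site $n$ gives, on $\mathbb T$,
$$\phi_n/a=\psi_n^\sharp+\rho\lambda^n\psi_n,\qquad\psi_n/a=\phi_n^\sharp-(b/a)\lambda^{-n}\phi_n,\qquad\rho=-\sigma b^*/a,\tag{19}$$
and $D=|a|^{-2}$. The first identity and its reflection give the jump in (8). The reconstruction formulas in (8) follow from
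$$M_n(0)=\nu_n^{-1/2}\begin{pmatrix}\nu_n&-q_n\\0&1\end{pmatrix},\qquad M_n(\infty)=\nu_n^{-1/2}\begin{pmatrix}1&0\\-r_n&\nu_n\end{pmatrix}.$$

If $\sigma=-1$ and $|\lambda|\le1$, then $|\phi^{(1)}_n|^2-|\phi_n^{(2)}|^2$ is nondecreasing in $n$ by (3). So $|a|\ge1$, and there are no eigenvalues.

If $\sigma=1$, then $\mathcal U$ is open by Rouché's theorem. For data supported in a fixed interval, a zero of $a$ on $\mathbb T$ forces the resultant of $a$ and its reversed conjugate polynomial to vanish. Up to a positive factor, this resultant is a polynomial in $q,\bar q$ that is nonzero at $q=0$. Moreover, the substitution $q_n\mapsto e^{in\theta}q_n$ rotates the zeros of $a$, and so moves them off $(0,1)$. Hence $\mathcal U$ is dense.

For $s>1/2$, the space $H^s(\mathbb T)$ is a Banach algebra. Under (7), the series for the two far tails of the product converge geometrically in $H^s$, and the middle factor is a Laurent polynomial. So $a$, $b$, $\rho$ and $\rho/D$ are in $H^s$.

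### Time evolution

*Local solvability.* Inside and outside $\mathbb T$ respectively,
$$G_n=-\sqrt{h_n}\,\lambda^{-n}B_n\tilde A_{n+1}/a,\qquad G_n=\sqrt{h_n}\,\lambda^{-n}\tilde B_nA_{n+1}^*/a^*.$$
Both $\omega=(1-\lambda)^{\alpha/2}(1-1/\lambda)^{\alpha/2}$ and $1/a$ belong to $\mathcal A$. The integrals over $\mathbb T$ in (5) are therefore dominated by a convolution of fixed $\ell^1$ sequences, evaluated at $n$. On the small inner circles,
$$|\lambda^{-n}B_n|\le\sum_{k\ge n}\beta_k|\lambda|^{k-n},$$
which is summable in $n$. The outer circles are similar, and the same estimates hold for derivatives in $q$.

So the right side of (5) is a locally Lipschitz map $\mathcal U\to\ell^1$, bounded in terms of $\|q\|_1$ and $a$. Picard's theorem gives a unique local solution.

*Lax pair.* We use the standard generating function construction [22]. Put $Q_n=M_n\sigma_3M_n^{-1}$ and $J(X)=\frac12[\sigma_3,X]$, and define
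$$K_n(\zeta)=\frac i4\oint_\Gamma\omega\Big(\frac{\lambda+\zeta}{\lambda-\zeta}Q_n+J(Q_n)\Big)\frac{d\lambda}{2\pi i\lambda}.$$
Let $\tilde Q=C_nQ_nC_n^{-1}$. From $Q_{n+1}=E\tilde QE^{-1}$, a comparison of entries gives
$$E(\zeta)^{-1}K_{n+1}E(\zeta)\,C_n-C_nK_n=-\frac i4\oint_\Gamma\omega\big(J(\tilde Q)C_n+C_nJ(Q_n)\big)\frac{d\lambda}{2\pi i\lambda}.\tag{20}$$
Write $(x_{ij})=C_nQ_n$ and drop the index $n$. Since $\operatorname{tr}Q=0$, we have $x_{11}+x_{22}=rx_{12}+qx_{21}$. The bracket in (20) is then
$$\frac1h\begin{pmatrix}rx_{12}-qx_{21}&(2-qr)x_{12}-q^2x_{21}\\ r^2x_{12}-(2-qr)x_{21}&rx_{12}-qx_{21}\end{pmatrix}.$$
This is the derivative of $C_n$, as a function of $(q,r)$, in the direction $2\sqrt h\,(x_{12},-x_{21})$.

Furthermore $\sqrt h\,x_{12}=-2G_n-q_n$ and, by (4), $\sqrt h\,x_{21}=r_n-2\sigma G_n^*$. The constant terms integrate to zero. By (5) and its conjugate, (20) therefore equals $\dot C_n$.

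*Scattering data.* As $n\to+\infty$, we have $\psi_n^{(1)}\to0$ in $\mathcal A$, and $\phi_n^{(2)}\to0$ weakly by the Riemann–Lebesgue lemma. As $n\to-\infty$ the roles are exchanged. Hence $Q_n\to\sigma_3$ weakly on $\Gamma$, and $K_n(\zeta)\to0$ for $\zeta$ in the region bounded by $\Gamma$.

For such $\zeta$ with $|\zeta|<1$, the vector $\dot\phi_n-K_n\phi_n$ solves (3) and tends to zero as $n\to-\infty$. Forward products of the matrices $EC_n$ are bounded, so this vector vanishes. The same argument, run backward where appropriate, applies to $\psi_n$, $\phi_n^\sharp$ and $\psi_n^\sharp$. Since $\operatorname{tr}K_n=0$, we get $\dot a=0$ and $\dot M_n=K_nM_n$.

Across $\mathbb T$, the matrix $K_n$ jumps by $\frac i2\omega(Q_+-Q_-)$. Thus $\dot V=-\frac i2\omega[\sigma_3,V]$, which is the first formula in (6).

On a small circle around $\lambda_j$ we have $K_n=K^{\rm in}+\frac i2\omega Q_n$, with $K^{\rm in}$ analytic inside. Also $Q_n\phi_n=\phi_n$ and $Q_n\psi_n=-\psi_n$. So $u=\phi_n-\mathsf c(0)e^{i\omega t}\lambda^n\psi_n$ obeys $\dot u=(K^{\rm in}+\frac i2\omega)u$, and remains divisible by $a$. This is the second formula in (6).

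### Inverse scattering and global existence

Let $\mathcal F(t)$ be $\rho(t)$ minus the principal parts of $\mathsf c(t)/a$ at the eigenvalues. By (6), it is a continuous $\mathcal A$-valued function defined for all real $t$.

For $n\ge1$, (19) shows that $\psi^\sharp_n+\mathcal F\lambda^n\psi_n$ extends analytically to the disc, with second component vanishing at $0$. Taking Fourier coefficients gives the Gel'fand–Levitan–Marchenko equations
$$\overline{\hat A_n(j)}=\sum_{k\ge n}\hat{\mathcal F}(-j-k)\hat B_n(k)\quad(j\ge1),\qquad\overline{\hat B_n(k)}=-\sigma\sum_{j\ge0}\hat{\mathcal F}(-j-k)\hat A_n(j)\quad(k\ge n).$$
On a bounded time interval, choose $n_0\geq1$ such that $\sum_{k\ge n_0}|\hat{\mathcal F}(-k)|\le1/2$ throughout. The sequences
$$x_j=\sup_{n\ge n_0}\frac{|\hat A_n(j)|}{A_n(0)},\qquad y_k=\sup_{n_0\le n\le k}\frac{|\hat B_n(k)|}{A_n(0)}$$
are summable, because they are dominated by a multiple of $\beta$. The equations above give $\|y\|_1\le\frac12\|x\|_1$ and $\|x\|_1\le1+\frac12\|y\|_1$. Since $|q_k|\le y_k$, we obtain $\sum_{k\ge n_0}|q_k|\le2/3$.

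The second identity in (19), with $1/\mathsf c$ in place of $\mathsf c$, bounds the left tail in the same way. The finitely many remaining sites are controlled by the conserved quantity $\prod h_n=a(0)^{-2}$, which also keeps each $h_n$ away from zero.

Thus $\|q\|_1$ and $\|\dot q\|_1$ are bounded on bounded time intervals. At a finite endpoint the solution has a limit in $\ell^1$ with the same function $a$. That limit lies in $\mathcal U$, so the solution continues. This completes the proof of Theorem 1. ∎
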